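\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bp}{\mathbf p}
\allowdisplaybreaks[4]

\title{\bf\Large Optimal $r$-wise $t$-intersecting families under product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_\bp$ be the product measure on $2^{[n]}$ with probabilities $1>p_1\ge\cdots\ge p_n>0$. Wu and Feng proved Tokushige's conjecture that, for $r\ge3$, stars are the heaviest $r$-wise intersecting families when $p_{r+1}<\frac{r-1}{r}$. We determine the largest measure of an $r$-wise $t$-intersecting family, for all $r\ge2$ and $t\ge1$, under the hypothesis $p_{r+t+1}\le\frac{r-1}{r+t-1}$, which is weaker even for $t=1$. The maximum is attained by a $t$-star or by the family of sets missing at most one point of $[r+t]$, and for $r\ge3$ there are no other extremal families. It follows that $\mu_\bp(\cA)\le p_1\cdots p_t$ whenever $p_{r+t}\le\frac{r-1}{r+t-1}$, and this threshold is sharp for every $r$ and $t$. For $t\ge r-1$ we show, with no hypothesis on $\bp$, that all coordinates after the $t$-th that lie below the threshold can be discarded. For $r\ge 3$ and $p_{r+t}\le\frac{r-1}{r+9}$ we also find the exact threshold as a function of $p_t$.
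\end{abstract}

\section{Introduction}

Throughout, $\bp=(p_1,\ldots,p_n)$ satisfies $1>p_1\ge\cdots\ge p_n>0$, and $p_i=0$ for $i>n$. The \textit{$\bp$-biased measure} of $\cA\subseteq2^{[n]}$ is
$$
\mu_\bp(\cA)=\sum_{A\in\cA}\prod_{i\in A}p_i\prod_{j\notin A}(1-p_j),
$$
and we write $\mu_p$ if all entries equal $p$. A family is \textit{$r$-wise $t$-intersecting} if any $r$ of its members, not necessarily distinct, share at least $t$ points. Given $r$ and $t$, let $M(\bp)$ be the largest measure of such a family, and call a family \textit{optimal} if it attains $M(\bp)$. The basic examples are the Frankl families
$$
\cF_i=\{A\subseteq[n]:|[t+ri]\setminus A|\le i\}.
$$
A \textit{copy} of a family is its image under a permutation of $[n]$. Copies of $\cF_0$ are \textit{$t$-stars}, and $\mu_\bp(\cF_0)=p_1\cdots p_t$.

Fishburn, Frankl, Freed, Lagarias and Odlyzko \cite{F86} showed that a star is optimal for $r=2$, $t=1$ and $p_2\le\frac12$. Suda, Tanaka and Tokushige \cite{S17} conjectured that $p_3\le\frac12$ suffices. Wu and Feng proved this, in a form that also contains the bound for constant $\bp$ in \cite{F08}.

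\begin{theorem}[Wu and Feng \cite{W26a}]\label{WF1}
If $r=2$ and $p_{t+2}\le\frac1{t+1}$, then $M(\bp)=p_1\cdots p_t$.
\end{theorem}

For $r\ge3$ and $t=1$, Frankl and Tokushige \cite{F03} treated constant $\bp$, and Tokushige \cite{T22} treated $p_2<\frac{r-1}r$. His conjectured extension was settled in a second paper of Wu and Feng.

\begin{theorem}[Wu and Feng \cite{W26b}]\label{WF2}
If $r\ge3$, $t=1$ and $p_{r+1}<\frac{r-1}r$, then $M(\bp)=p_1$, and every optimal family is a star.
\end{theorem}

Our main result covers all pairs $(r,t)$ and leaves one more coordinate unrestricted.

\begin{theorem}\label{M1}
Let $r\ge2$, $t\ge1$ and $n\ge r+t$. If $p_{r+t+1}\le\frac{r-1}{r+t-1}$, then
$$
M(\bp)=\max\{\mu_\bp(\cF_0),\ \mu_\bp(\cF_1)\}.
$$
If $r\ge3$, then every optimal family is a copy of $\cF_0$ or $\cF_1$.
\end{theorem}

\begin{corollary}\label{C1}
Let $r\ge2$, $t\ge1$ and $n\ge r+t$. If $p_{r+t}\le\frac{r-1}{r+t-1}$, then $M(\bp)=p_1\cdots p_t$. If $r\ge3$, then every optimal family is a $t$-star.
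\end{corollary}

The corollary contains Theorems \ref{WF1} and \ref{WF2}, and its threshold is best possible for every $r$ and $t$. The index $r+t+1$ in Theorem \ref{M1} is also best possible; see Section \ref{se7}. When $t\ge r-1$, any number of large coordinates can be allowed.

\begin{theorem}\label{M2}
Let $r\ge2$ and $n\ge k\ge t\ge r-1$. If $p_{k+1}\le\frac{r-1}{r+t-1}$, then $M(\bp)=M(p_1,\ldots,p_k)$.
\end{theorem}

For $r=2$, Theorems \ref{M1} and \ref{M2} are implicit in the proof in \cite{W26a}. For $r\ge3$, the threshold in Corollary \ref{C1} is forced by vectors with $p_t$ close to $1$, so one may ask for the best threshold given $p_t$.

\begin{theorem}\label{M3}
Let $r\ge3$, $t\ge1$, $n\ge r+t$ and $p_{r+t}\le\frac{r-1}{r+9}$. If
\begin{equation}\label{eq:cond}
(r+t-1)\,p_{r+t}\le1+p_t^{-1}+\cdots+p_t^{-(r-2)},
\end{equation}
then $M(\bp)=p_1\cdots p_t$, and every optimal family is a copy of $\cF_0$ or $\cF_1$.
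\end{theorem}

When $p_1=\cdots=p_{r+t-1}$, condition \eqref{eq:cond} is also necessary. In particular, for constant $p\le\frac{r-1}{r+9}$ the $t$-star is optimal if and only if $(r+t)p^{r-1}-(r+t-1)p^r\le1$. Moreover, \eqref{eq:cond} implies $p_{r+t}^{r-1}\le\frac{r-1}{r+t-1}$, so the assumption $p_{r+t}\le\frac{r-1}{r+9}$ is automatic once $t\ge e^{10}(r-1)$.

The exact criterion for constant $p$ was obtained by Frankl \cite{F19} for $p=\frac12$, and by Tokushige \cite{T23} for $r=3$ and $t\ge15$. For $k$-uniform families, Tokushige \cite{T10} obtained it when $r$ is large in terms of $k/n$, and Frankl and Wang \cite{FW26} treated $r=3$. Frankl and Wang \cite{FW24} also found the correct order of the threshold for general $r$. Theorem \ref{M3} applies to all $r\ge3$ and to non-constant $\bp$, although for small $r$ it does not cover the full ranges of \cite{F19,T23}.

For $t\ge r-1$ we adapt the generating set method of Ahlswede and Khachatrian \cite{A97}, as used in \cite{W26a}. The new step is to select boundary sets by a random set of $r-1$ points. For $t<r-1$ we slice the family along its first $r+t$ coordinates and compare it with a convex combination of $\cF_0$ and $\cF_1$. This comparison uses the coupling of Chang, Liu and Liu \cite{C26}, the random partition of \cite{W26b}, and Frankl's random walk method \cite{F91}.

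Section \ref{se2} contains the tools. Sections \ref{se3} and \ref{se4} treat the ranges $t\ge r-1$ and $t<r-1$. Theorems \ref{M1} and \ref{M3} are proved in Sections \ref{se5} and \ref{se6}, and Section \ref{se7} discusses sharpness and open cases.

\section{Basic tools}\label{se2}

Put
$$
s=r-1,\qquad N=s+t,\qquad \theta=\frac sN .
$$
A \textit{hole} of $A$ is a point outside $A$, and $d_A(k)=|[k]\setminus A|$. A family $\cA$ is \textit{compressed} if $A\in\cA$ and $d_B\le d_A$ imply $B\in\cA$. Equivalently, $\cA$ is increasing and shifted. Families are \textit{cross $\tau$-intersecting} if any choice of one member from each has at least $\tau$ common points; we omit $\tau$ when it is $1$.

Optimal families are increasing. For $i<j$, the usual shift $\sigma_{ij}$ replaces $j$ by $i$ in a member whenever the resulting set is not already present. It preserves the $r$-wise $t$-intersecting property and does not decrease $\mu_\bp$. Hence repeated shifts take any optimal family, through optimal families, to a compressed one. Likewise, no copy of $\cF_i$ is heavier than $\cF_i$. For $r=3$, a version of the next lemma appears in \cite{T23b}.

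\begin{lemma}\label{lem:unshift}
If $\cA$ is optimal and $\sigma_{ij}(\cA)$ is a copy of $\cF_0$ or $\cF_1$, then so is $\cA$.
\end{lemma}
\begin{proof}
Let $X$ be the set of $t$ or $r+t$ points defining the copy. If $X$ contains both or neither of $i,j$, then $\cA=\sigma_{ij}(\cA)$. Otherwise $i\in X$ and $j\notin X$; put $X'=X-i+j$.

In the star case, $\cA$ contains $X$ or $X'$. In the other case, $\cA$ contains $X-i$ and, for each $h\in X-i$, exactly one of $X-h$ and $X'-h$. If both types occur, two members meet in only $r+t-3$ points of $X-i$, and $r-2$ further members reduce this to $t-1$. So only one type occurs. In both cases the increasing family $\cA$ contains a copy of $\sigma_{ij}(\cA)$, and the two have the same size.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\cA$ be increasing.
\begin{enumerate}
\item[(a)] As functions of $p_i$, $\mu_\bp(\cA)$ is nondecreasing and $\mu_\bp(\cA)/p_i$ is nonincreasing.
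\item[(b)] If $0<p<1$ and $\gamma\ge1$, then $\mu_{p^\gamma}(\cA)\le\mu_p(\cA)^\gamma$.
\end{enumerate}
\end{lemma}

Part (a) follows by conditioning on coordinate $i$, and part (b) is \cite[Theorem 2.38]{G99}.

Write $u_h=(1-p_h)/p_h$, $u^D=\prod_{h\in D}u_h$, $\pi=p_1\cdots p_{N+1}$ and $R=[t+1,N+1]$. Let
$$
U=\sum_{h\le t}u_h,\qquad S=\sum_{h\in R}u_h,\qquad Q=\sum_{D\subseteq R,\ |D|\ge2}u^D .
$$
Then
\begin{equation}\label{eq:F0F1}
\mu_\bp(\cF_0)=\pi(1+S+Q),\qquad \mu_\bp(\cF_1)=\pi(1+S+U).
\end{equation}

\begin{lemma}\label{lem:compare}
If \eqref{eq:cond} holds, then $\mu_\bp(\cF_1)\le\mu_\bp(\cF_0)$, strictly if \eqref{eq:cond} is strict. If \eqref{eq:cond} fails and $p_1=\cdots=p_N$, then $\mu_\bp(\cF_1)>\mu_\bp(\cF_0)$.
\end{lemma}
\begin{proof}
Let $u=u_t$, $x=p_{N+1}$ and $L=\sum_{i=0}^{s-1}(1+u)^i$. Then $U\le tu$ and
$$
Q\ge\frac{(1+u)^s}{x}-1-su-\frac{1-x}{x}=u\Bigl(\frac Lx-s\Bigr),
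$$
with equality in both if $p_1=\cdots=p_N$. Thus $Q-U\ge u(L/x-N)$, with the same case of equality.
\end{proof}

The following coupling and additive bound are as in \cite{C26,W26b}.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $0<x<1$.
\begin{enumerate}
\item[(a)] If $x\le j/K\le 1$, there are random sets $X_1,\ldots,X_K$, each with law $\mu_x$, such that no point lies in more than $j$ of them.
\item[(b)] If $x\le\frac{j-1}j$, then the $\mu_x$-measures of $j$ cross intersecting families sum to at most $j-1$, and a $j$-wise intersecting family has measure at most $x$.
\item[(c)] Let $m=\lceil\frac1{1-x}\rceil$ and $\delta=m(1-x)-1$, so $\delta<1-x$. If $\cG_1\supseteq\cdots\supseteq\cG_K$, where $K\ge m$ and $\cG_1,\ldots,\cG_m$ are cross intersecting, then $\sum_k\mu_x(\cG_k)\le Kx+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), each point independently joins a uniformly chosen $j$ of the sets with probability $Kx/j$, and otherwise joins none. For (b), take $j$ such sets with no common point. They cannot all belong to the respective families, which gives the first claim. The second follows at $x=\frac{j-1}j$, and then for smaller $x$ by Lemma \ref{lem:mono}(b) applied to the upset. In (c), each $\cG_k$ with $k>m$ is $m$-wise intersecting, so the sum is at most $m-1+(K-m)x$.
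\end{proof}

We index sections by their holes. For $D\subseteq[\ell]$, let
$$
\cA^\ell_D=\{C\subseteq[\ell+1,n]:([\ell]\setminus D)\cup C\in\cA\}.
$$
If $\cA$ is compressed, this section can only grow when a point of $D$ is deleted or moved to the right. Call $r$ nonempty sets \textit{early} if their minima, in nondecreasing order, are at most $t,t+1,\ldots,N$ respectively. Part (a) below is due to Frankl; see \cite{F91}.

\begin{lemma}[Section lemma]\label{lem:section}
Let $\cA$ be compressed and $r$-wise $t$-intersecting.
\begin{enumerate}
\item[(a)] For any $A_1,\ldots,A_r\in\cA$, the function $\phi(k)=k-\sum_id_{A_i}(k)$ is at least $t$ for some $k\le n$.
\item[(b)] Let $\ell\le N+1\le n$, and let $D_1,\ldots,D_r\subseteq[N+1]$ be early. Suppose that $D_i\subseteq[\ell]$ for $i\le j$, and that $D_i\subseteq[\ell+1]$ and $[n]\setminus D_i\in\cA$ for $i>j$. Then $\cA^\ell_{D_1},\ldots,\cA^\ell_{D_j}$ are cross $\tau$-intersecting, where $\tau=t-\ell+\sum_{i=1}^r|D_i|$.
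\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose not, and list all holes with multiplicity as $z_1\le z_2\le\cdots$. Then $z_i\le t+i-1$ for $i\le n-t+1$. Move each such $z_i$ to $t+i-1$ and fill all other holes. This gives $r$ members of $\cA$ with intersection $[t-1]$, a contradiction.

(b) We may assume $\tau\ge1$. Take $C_i\in\cA^\ell_{D_i}$ for $i\le j$, and apply (a) to the corresponding members together with the sets $[n]\setminus D_i$, $i>j$. Since the $D_i$ are early, $\phi(k)<t$ for $k\le N$. If $\ell=N+1$, then also $\phi(\ell)=t-\tau<t$. So $\phi(k)\ge t$ for some $k>\ell$, that is,
$$
(k-\ell)-\sum_{i\le j}|[\ell+1,k]\setminus C_i|\ge\tau .
$$
The left side is at most $|C_1\cap\cdots\cap C_j|$.
\end{proof}

Given $x\in(0,1)$, put $v=(1-x)/x$. For $j$ with $(j-1)v\ge1$, define $\alpha_j\in(0,1]$ by $\alpha_j+\cdots+\alpha_j^{j-1}=1/v$. Multiplying by $1-\alpha_j$ gives the first relation below, and the AM--GM inequality gives the second:
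\begin{equation}\label{eq:alpha}
\alpha_j=x+(1-x)\alpha_j^j,\qquad \alpha_j^j\le\bigl((j-1)v\bigr)^{-2}.
\end{equation}
The next lemma is a form of Frankl's random walk bound.

\begin{lemma}[Walk bound]\label{lem:walk}
Let $(j-1)v\ge1$ and $\tau\ge\tau_0\ge1$. Suppose that every $j$-wise $\tau_0$-intersecting family on at most $n'$ points has $\mu_x$-measure at most $x^{\tau_0}$; this always holds for $\tau_0=1$. Then every $j$-wise $\tau$-intersecting family on at most $n'$ points has measure at most $x^{\tau_0}\alpha_j^{\tau-\tau_0}$.
\end{lemma}
\begin{proof}
The assertion about $\tau_0=1$ is Lemma \ref{lem:coupling}(b). Assume that the family is compressed, and let $e=\tau-\tau_0$. By Lemma \ref{lem:section}(a), the walk $Y_k=k-jd_A(k)$ of each member $A$ reaches $\tau$. Its upward steps are $+1$, so it first equals $e$ at some time $\ell$.

Fix $\ell$ and $A\cap[\ell]$. For any $j$ members with this initial part, $\phi\le e<\tau$ on $[\ell]$, so they share at least $\tau_0$ points beyond $\ell$. The conditional measure of the family is therefore at most $x^{\tau_0}$. By \eqref{eq:alpha}, $\alpha_j^{-Y_k}$ is a martingale under $\mu_x$, so the walk reaches $e$ with probability at most $\alpha_j^e$.
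\end{proof}

Call a family \textit{non-trivial} if no point lies in all its members. In a non-trivial $r$-wise $t$-intersecting family, each added member can be chosen to remove a common point. Hence
\begin{equation}\label{eq:nontrivial}
\text{any $j\le r$ members share at least $t+r-j$ points.}
\end{equation}

\begin{lemma}[Reduction]\label{lem:reduce}
\begin{enumerate}
\item[(a)] If $n\le N+1$, every $r$-wise $t$-intersecting family lies in a $t$-star, or else $n=N+1$ and it lies in $\cF_1$.
\item[(b)] Let $r\ge3$. Suppose that $\bp$ satisfies the hypothesis of Theorem \ref{M1} or \ref{M3}, and that this theorem holds on fewer than $n$ points, for all $t$. If no non-trivial compressed family other than $\cF_1$ is optimal, then the theorem holds for $\bp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the family lies in no $t$-star, then at least $n-t+1$ points are holes of members. For $n\le N$, some $r$ members together miss $n-t+1$ points, which is impossible. The same happens for $n=N+1$ if some member has two holes.

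(b) Let $\cA$ be compressed and optimal, with a common point. Then $1$ is a common point. If $t=1$, then $\cA=\cF_0$. Otherwise, deleting $1$ gives an optimal $r$-wise $(t-1)$-intersecting family for $(p_2,\ldots,p_n)$, and this vector satisfies the hypothesis for $t-1$. So $\cA$ is a $t$-star or a proper subfamily of a copy of $\cF_1$, and optimality excludes the latter. Lemma \ref{lem:unshift} now shows that every optimal family is a copy of $\cF_0$ or $\cF_1$. For Theorem \ref{M3}, Lemma \ref{lem:compare} gives the value of $M(\bp)$.
\end{proof}

\section{Removing a coordinate below the threshold}\label{se3}

In this section $t\ge s$, so $\theta\le\frac12$. Let $n>t$, and let $\cA$ be compressed and $r$-wise $t$-intersecting. Define
$$
\cB=\{A\subseteq[n-1]:A\in\cA\},\qquad \cC=\{A\subseteq[n-1]:A\cup\{n\}\in\cA\},\qquad \cP=\cC\setminus\cB .
$$
With $\mu$ the product measure on the first $n-1$ coordinates,
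\begin{equation}\label{eq:pivot}
\mu_\bp(\cA)=\mu(\cB)+p_n\mu(\cP).
\end{equation}
Put $b=(n-t)/r$. Split $\cP$ into $\cP_<$, $\cP_=$ and $\cP_>$ according to whether the number of holes in $[n-1]$ is less than, equal to, or greater than $b$. For an $s$-set $Y\subseteq[n-1]$, let $\cP_Y$ consist of the members of $\cP_=$ with a hole in $Y$.

\begin{lemma}\label{lem:remove}
The families $\cB\cup\cP_<\cup\cP_Y$ and $\cB\cup\cP_>\cup\cP_Y$ are $r$-wise $t$-intersecting. Their average measure, over both types and all $Y$, is
\begin{equation}\label{eq:average}
\mu(\cB)+\tfrac12\mu(\cP_<\cup\cP_>)+\eta\,\mu(\cP_=)
\end{equation}
for some $\eta\ge\theta$, with $\eta>\theta$ if $b>1$ and $t\ge2$.
\end{lemma}
\begin{proof}
Suppose that $A_1,\ldots,A_r\in\cC$ share fewer than $t$ points. Since $\cA$ is $r$-wise $t$-intersecting, they share exactly $t-1$ points and all lie in $\cP$.

Their hole sets in $[n-1]$ are pairwise disjoint. Indeed, if $z$ were a hole of both $A_1$ and $A_2$, then $A_1\cup\{z\},A_2\cup\{n\},\ldots,A_r\cup\{n\}$ would be members of $\cA$ sharing only $t-1$ points. So the numbers of holes sum to $n-t=rb$. If all $A_i$ lie in one of the two stated families, then each has exactly $b$ holes, and all lie in $\cP_Y$. But $r$ disjoint sets cannot all meet the $s$-set $Y$. This proves the first assertion.

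If $b$ is not an integer, then $\cP_=$ is empty and we may take $\eta=1$. Otherwise let $\eta$ be the probability that a uniform $Y$ meets a given $b$-set. Then
$$
1-\eta=\prod_{i=0}^{s-1}\Bigl(1-\frac{b}{rb+t-1-i}\Bigr).
$$
Since $t-1-i\ge0$, each factor is nonincreasing in $b$, and the first is strictly decreasing if $t\ge2$. At $b=1$ the product equals $t/N=1-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Suppose $n>k$, and let $\cA$ be compressed and optimal. Since $p_n\le\theta\le\frac12$, comparing \eqref{eq:pivot} with \eqref{eq:average} gives $M(\bp)\le M(p_1,\ldots,p_{n-1})$. The reverse inequality is clear. Repeat until $k$ coordinates remain.
\end{proof}

\section{Slicing along the first $r+t$ coordinates}\label{se4}

\begin{prop}\label{prop:slice}
Let $t<s$ and $p_{N+1}\ge\theta=p_{N+2}=\cdots=p_n$, where $n\ge N+1$. Assume that Corollary \ref{C1} holds on fewer than $n$ points. If $\cA\ne\cF_1$ is non-trivial, compressed and $r$-wise $t$-intersecting, then
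$$
\mu_\bp(\cA)<\max\{\mu_\bp(\cF_0),\ \mu_\bp(\cF_1)\}.
$$
\end{prop}

Let $H=[N+1]$. For $D\subseteq H$, write $\cA_D=\cA_D^{N+1}$ and $w_D=\mu_\theta(\cA_D)$, and abbreviate $w_{\{h\}}$ to $w_h$. Note that $w_\emptyset=1$ implies $H\in\cA$.

\begin{proof}[Proof for $t=1$]
Here $|H|=r+1$ and $q:=1-p_1\le\frac1r$.

Suppose first that $q=\frac1r$, so that $\bp$ is constant. Let $f(B)$ be $1$ if $[n]\setminus B\notin\cA$, and $0$ otherwise. For each partition of $[n]$ into $r$ possibly empty classes, the values of $f$ sum to at least $1$. Averaging over a uniform assignment of points to classes gives $\mu_\bp(\cA)\le p_1$. Equality would make every sum equal to $1$. Since $r\ge3$ and $f(\emptyset)=0$, merging two classes would show that $f$ is additive. Then $f([n])=1$ gives $f(\{i\})=1$ for some $i$, contradicting non-triviality.

Now let $q<\frac1r$. Put $y_D=1-w_D$, and let $\mathbf D$ be the set of holes in $H$ of a $\mu_\bp$-random set. We must show
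$$
\mathbb E\,y_{\mathbf D}>c:=\min\{q,\ \mathbb P(|\mathbf D|\ge2)\}.
$$
This is clear if $\epsilon:=y_\emptyset\ge\frac1r$. Otherwise let $z_D=(y_D-\epsilon)/(1-r\epsilon)$, which is nonnegative and increasing in $D$. If $r$ sets cover $H$, their sections are cross intersecting. So Lemma \ref{lem:coupling}(b) gives
\begin{equation}\label{eq:partition}
\sum_{D\in\Pi}z_D\ge1
\end{equation}
for every partition $\Pi$ of $H$ into at most $r$ blocks. Let $\zeta=\sum_hz_{\{h\}}$.

\smallskip
\noindent\textit{Case 1: $\zeta\ge1$.} Then \eqref{eq:partition} holds for all partitions. We use the partition law of \cite{W26b}, generated as a Chinese restaurant process. Insert the points of $H$ one at a time. When there are $j\le r$ blocks, the new point joins each of them with probability $q$, and starts a new block with probability $1-jq>0$.

A given partition with $k$ blocks has probability $q^{r+1-k}\prod_{j<k}(1-jq)>0$, whatever the order of insertion. Inserting the points of $D$ first shows that $\mathbb P(D\in\Pi)=q^{|D|-1}(1-q)^{r+1-|D|}$. Since $1-p_h\ge q$ for all $h$,
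$$
\mathbb E\,z_{\mathbf D}\ge\sum_Dq^{|D|}(1-q)^{r+1-|D|}z_D=q\,\mathbb E\sum_{D\in\Pi}z_D\ge q\ge c .
$$

\noindent\textit{Case 2: $\zeta<1$.} For $|D|\ge2$, apply \eqref{eq:partition} to the partition into $D$ and singletons. It gives $z_D\ge1-\zeta+\sum_{h\in D}z_{\{h\}}$. Hence
$$
\mathbb E\,z_{\mathbf D}\ge(1-\zeta)\,\mathbb P(|\mathbf D|\ge2)+\zeta q\ge c .
$$

In both cases $\mathbb E\,y_{\mathbf D}\ge c+\epsilon(1-rc)\ge c$. Suppose that equality holds. Then $\epsilon=0$, so $H\in\cA$, and in either case
$$
y_D=1-\sum_{h\notin D}y_{\{h\}}\qquad\text{whenever }|D|\ge2 .
$$
By \eqref{eq:nontrivial}, each member meets $H$ in at least $r-1$ points, so $y_D=1$ for $|D|=3$. As $|H|\ge4$, all $y_{\{h\}}$ vanish. Then $y_D=1$ for all $|D|\ge2$, so $\cA=\cF_1$, a contradiction.
\end{proof}

\begin{proof}[Proof for $2\le t<s$]
We have $u_1\le\cdots\le u_{N+1}\le t/s<1$ and $\mu_\bp(\cA)=\pi\sum_Du^Dw_D$. Define
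$$
\lambda_i=\frac{w_i+\cdots+w_{N+1}-r}{t-i+1}\quad(1\le i\le t),\qquad\lambda=\max\{0,\lambda_1,\ldots,\lambda_t\}\le1 .
$$
The tail sums of $(w_h)$ are at most those of the vector with $t$ entries $\lambda$ followed by $r$ entries $1$. Summation by parts gives $\sum_hu_hw_h\le\lambda U+S$.

Next we show that
\begin{equation}\label{eq:pairs}
w_D\le1-\lambda\qquad\text{for }D\subseteq R,\ |D|\ge2 .
\end{equation}
It suffices to treat pairs $D$. Fix $i\le t$. By Lemma \ref{lem:coupling}(a), there are random tail sets $X_D$ and $X_h$, for $h\in[i,N+1]\setminus D$, with law $\mu_\theta$ and with no point in more than $s$ of them. If $X_D\in\cA_D$, then at most $s-1$ of the $N-i$ events $X_h\in\cA_{\{h\}}$ occur, since otherwise $r$ members would share only $t-1$ points. So at least $t-i+1$ of these events fail. Taking expectations,
$$
(t-i+1)w_D\le\sum_{h\ge i}(1-w_h)=(t-i+1)(1-\lambda_i),
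$$
which proves \eqref{eq:pairs}. We conclude that
\begin{equation}\label{eq:master}
\mu_\bp(\cA)/\pi\le w_\emptyset+S+\lambda U+(1-\lambda)Q-\Delta+\Gamma,
\end{equation}
where
$$
\Delta=\sum_{D\subseteq R,\ |D|\ge2}u^D(1-\lambda-w_D),\qquad
\Gamma=\sum_{D\cap[t]\ne\emptyset,\ |D|\ge2}u^Dw_D ,
$$
and every term of $\Delta$ is nonnegative. By \eqref{eq:F0F1}, $\pi(1+S+\lambda U+(1-\lambda)Q)$ is a convex combination of $\mu_\bp(\cF_0)$ and $\mu_\bp(\cF_1)$. Let $Z=\{t,N+1\}$.

\smallskip
\noindent\textit{Case 1: $[n]\setminus Z\notin\cA$.} Then $\Gamma=0$ by compression. If the proposition fails, \eqref{eq:master} forces $w_\emptyset=1$ and $\Delta=0$. If $\lambda=1$, then $\cA\subsetneq\cF_1$, and the proposition holds after all. If $\lambda<1$, then $w_R>0$, so $[n]\setminus R\in\cA$. This set meets $H\in\cA$ in only $t$ points, contradicting \eqref{eq:nontrivial}.

\smallskip
\noindent\textit{Case 2: $[n]\setminus Z\in\cA$.} It suffices to prove $\Gamma<\Delta$. We use Lemma \ref{lem:section}(b) with $\ell=N+1$, and Lemmas \ref{lem:coupling} and \ref{lem:walk} with $x=\theta$ and $v=t/s$.

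First we bound $\lambda$. Here $m=\lceil N/t\rceil\le s$ and $\delta\le(t-1)/N<\theta$. The singletons $\{N+1-m\},\ldots,\{N\}$ and $r-m$ copies of $Z$ are early, with $\tau=r-m\ge1$. So Lemma \ref{lem:coupling}(c) gives $w_i+\cdots+w_N\le(N+1-i)\theta+\delta$ for $i\le t$. Hence $(t-i+1)\lambda_i\le\delta-(i-1)\theta$, which is negative for $i\ge2$. Therefore
$$
\lambda\le\frac{\delta}{t}\le\frac{t-1}{t(2t+1)}\le\frac1{10}.
$$

Next we bound $\Delta$. Let $\min D=t+1$ and $|D|\ge2$. Using $s$ copies of $D$ and one of $Z$, we see that $\cA_D$ is $s$-wise $(s+1)$-intersecting. By Lemma \ref{lem:walk}, \eqref{eq:alpha} and $s\ge3$,
$$
w_D\le\theta\alpha_s^s\le\frac{s^3}{4(s+2)(s-1)^2}=\frac{s^3}{4(s^3-3s+2)}\le\frac{27}{80}.
$$
Put $J=[t+2,N+1]$ and $\Phi(z)=\prod_{h\in J}(1+zu_h)$. Since $1-\frac1{10}-\frac{27}{80}=\frac9{16}$,
\begin{equation}\label{eq:Delta}
\Delta\ge\tfrac9{16}\,u_{t+1}(\Phi(1)-1).
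\end{equation}

Finally we bound $\Gamma$. Let $\min D\le t$ and $|D|\ge2$. Using $r$ copies of $D$, we see that $\cA_D$ is $r$-wise $r(|D|-1)$-intersecting. As $\theta\le\frac{s}{s+2}$, Corollary \ref{C1} and Lemma \ref{lem:reduce}(a) allow us to take $\tau_0=2$ in Lemma \ref{lem:walk}. Thus
$$
w_D\le\kappa\beta^{|D|-2},\qquad\text{where }\kappa=\theta^2\alpha_r^{s-1}\text{ and }\beta=\alpha_r^r\le t^{-2}\le\tfrac14 .
$$
For $1\le i\le t$, let $F_i(z)=\prod_{h=t+2-i}^{N+1}(1+\beta zu_h)$. The sets with minimum $t+1-i$ contribute at most $\kappa u_{t+1}(F_i(1)-1)/\beta$ to $\Gamma$.

The product $F_i$ has $s$ factors indexed by $J$, and $i\le s-1$ further factors that are no larger. Since $u/(1+\beta zu)$ increases with $u$, for $0\le z\le1$ we have
$$
F_i'(z)\le\beta\Bigl(1+\frac is\Bigr)\sum_{h\in J}\frac{u_hF_i(z)}{1+\beta zu_h}
\le\beta\Bigl(1+\frac is\Bigr)\sum_{h\in J}u_h\prod_{h'\in J\setminus\{h\}}(1+\beta zu_{h'})^2
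\le\beta\Bigl(1+\frac is\Bigr)\Phi'(z).
$$
Integrating and summing over $i$ gives $\Gamma\le Tu_{t+1}(\Phi(1)-1)$, where
$$
T=\kappa t\,\frac{2s+t+1}{2s}\le\frac{s(2s+t+1)}{2(s+t)^2}\;t^{(3-s)/(s+1)}.
$$
The last expression decreases in $t$. Taking $t=2$ and using $2^{4/(s+1)}\le\frac{s+5}{s+1}$, we get
$$
T\le\frac{s(2s+3)(s+5)}{4(s+2)^2(s+1)}<\frac9{16},
$$
where the final inequality is equivalent to $s(s-3)(s-4)+36>0$. With \eqref{eq:Delta}, this gives $\Gamma<\Delta$.
\end{proof}

\section{Proof of Theorem \ref{M1}}\label{se5}

Corollary \ref{C1} follows from Theorem \ref{M1}, for the same $n$, by Lemma \ref{lem:compare}. Indeed, $p_{N+1}\le\theta$ gives $Np_{N+1}\le s$, so \eqref{eq:cond} holds, and it is strict for $r\ge3$.

\begin{proof}[Proof of Theorem \ref{M1}]
For $r=2$, apply Theorem \ref{M2} with $k=N+1$, followed by Lemma \ref{lem:reduce}(a). For $r\ge3$ we use induction on $n$. The case $n=N+1$ is Lemma \ref{lem:reduce}(a), so let $n>N+1$. By Lemma \ref{lem:reduce}(b), it suffices to show that a non-trivial compressed optimal family $\cA$ equals $\cF_1$.

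\smallskip
\noindent\textit{Case 1: $t\ge s$.} Use the notation of Section \ref{se3}, noting that $b>1$ and $t\ge2$. If $\cP=\emptyset$, then $\cB$ is non-trivial, compressed and optimal on $[n-1]$, and we are done by induction.

Otherwise, \eqref{eq:pivot} and Lemma \ref{lem:remove} force $\cP_=$ to be empty, and both $\cB\cup\cP_<$ and $\cB\cup\cP_>$ to be optimal on $[n-1]$. These two families are distinct. They are shifted, because on each level they agree with $\cB$ or $\cC$. By induction they are $\cF_0$ and $\cF_1$ in some order. Hence $[t]\cup\{n\}\in\cA$, whereas by \eqref{eq:nontrivial} every member has at least $t+s>t+1$ points. This is a contradiction.

\smallskip
\noindent\textit{Case 2: $t<s$.} Suppose $\cA\ne\cF_1$. If $p_{N+1}\ge\theta$, raise $p_{N+2},\ldots,p_n$ to $\theta$. This leaves the measures of $\cF_0$ and $\cF_1$ unchanged, so Proposition \ref{prop:slice} shows that $\cA$ is not optimal.

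If $p_{N+1}<\theta\le p_t$, raise every entry below $\theta$ to $\theta$. Proposition \ref{prop:slice} and Lemma \ref{lem:compare} give $\mu_\bp(\cA)<p_1\cdots p_t$.

If $p_t<\theta$, the same two results give $\mu_\theta(\cA)<\theta^t$. By both parts of Lemma \ref{lem:mono},
$$
\frac{\mu_\bp(\cA)}{p_1\cdots p_t}\le\frac{\mu_{p_t}(\cA)}{p_t^t}<1 .
$$
Each possibility contradicts optimality.
\end{proof}

\section{Proof of Theorem \ref{M3}}\label{se6}

\begin{proof}[Proof of Theorem \ref{M3}]
We use induction on $n$. By Lemma \ref{lem:reduce}(b), it suffices to prove $\mu_\bp(\cA)<p_1\cdots p_t$ for every non-trivial compressed $r$-wise $t$-intersecting family $\cA\not\subseteq\cF_1$. Let $p=p_t$ and $x=p_{N+1}$. By Lemma \ref{lem:mono}(a), we may assume that the first $N$ entries of $\bp$ equal $p$ and the rest equal $x$. Put
$$
q=1-x,\qquad v=\frac qx\ge\frac{10}s,\qquad u=\frac{1-p}p\le v,\qquad z=\frac uv,\qquad g=1+u,
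$$
$$
L=\sum_{i=0}^{s-1}g^i,\qquad G=L-s,\qquad\Lambda=L-sx=sq+G .
$$
Condition \eqref{eq:cond} says that $Nx\le L$, or equivalently $tx\le\Lambda$.

For $D\subseteq[N]$, now let $w_D=\mu_x(\cA^N_D)$. For $1\le k\le N$, put
$$
W_k=w_{\{N+1-k\}},\qquad V_k=\sum_{\min D=N+1-k,\ |D|\ge2}u^{|D|-1}w_D .
$$
Then $\mu_\bp(\cA)/p^N\le1+u\sum_k(W_k+V_k)$, while $p^{t-N}=1+uL$. So we need $\sum_k(W_k+V_k)<L$.

Since $\cA$ is non-trivial and compressed, $[n]\setminus\{1\}\in\cA$. Let $a$ be largest such that $[n]\setminus\{N+1-a,N+1\}\in\cA$. Then $a\ge1$ because $\cA\not\subseteq\cF_1$, and $V_k=0$ for $k>a$.

We first bound the $W_k$, using Lemma \ref{lem:section}(b) with $\ell=N$. We have $m=\lceil1/q\rceil\le s$. The singletons $\{N+1-m\},\ldots,\{N\}$ and $r-m$ copies of $\{1\}$ are early, with $\tau=1$. So Lemma \ref{lem:coupling}(c) gives
$$
\sum_{k\le s}W_k<sx+q .
$$
Put $b=\min\{a,\lfloor r/2\rfloor\}$ and $j=r-b$, so that $j-1\ge s/3$. For $k\ge r$, take $j$ copies of $\{N+1-k\}$ and $b$ copies of $\{N+1-b,N+1\}$. The section defining $W_k$ is then $j$-wise $(b+1)$-intersecting, so $W_k\le\lambda x$ with $\lambda=\alpha_j^b$. Thus $\sum_{k\ge r}W_k\le\lambda\Lambda$, and it remains to prove
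\begin{equation}\label{eq:goal}
q+\sum_kV_k\le(1-\lambda)\Lambda .
\end{equation}
By \eqref{eq:alpha}, $\lambda\le25^{-b/j}\le25^{-b/s}$ if $b\le s/2$, and $\lambda\le\frac9{100}$ if $b=r/2$.

\smallskip
\noindent\textit{Case 1: $a<s/2$.} Then $b=a$, and convexity gives $\lambda\le25^{-a/s}\le1-a/s$. Also $V_k\le g^{k-1}-1$. These bounds increase with $k$ and sum to $G$ over $k\le s$, so $\sum_kV_k\le\frac asG$. Since $q\le\frac as\cdot sq$, we obtain \eqref{eq:goal}.

\smallskip
\noindent\textit{Case 2: $a\ge s/2$.} Now $b=\lfloor r/2\rfloor$ and $\lambda\le\frac15$. As $z\le1$, \eqref{eq:goal} follows from the two inequalities
\begin{equation}\label{eq:two}
q+\sum_{k\le s}V_k\le\Bigl(\frac12-\frac{3z}{10}\Bigr)\Lambda,\qquad\sum_{k\ge r}V_k\le\frac{3z}5\Lambda .
\end{equation}

For the first, note that $V_1=0$. Let $2\le k\le s$, $i=k-1$, $\min D=N+1-k$ and $|D|\ge2$. Using $k$ copies of $D$ and $r-k$ copies of $\{1\}$, we see that $\cA_D^N$ is $k$-wise $(k+1)$-intersecting. If $iv\ge1$, then $w_D\le x\alpha_k^k\le x/(iv)$. Otherwise $w_D\le1<1/(iv)$. Hence $V_k\le c(g^i-1)/(iv)$, where we may take $c=1$ always, and $c=\frac12$ if $v\ge1$. Since $(g^i-1)/i$ increases with $i$, Chebyshev's sum inequality gives
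$$
\sum_{k\le s}V_k\le\frac cv\sum_{i=1}^{s-1}\frac{g^i-1}i\le\frac{2c}{sv}\,G\le\frac c5\,G .
$$
If $s\ge5$, then $q+G/5\le\Lambda/5$, which suffices. If $s\le4$, then $v\ge1$. Moreover,
$$
G\ge\binom s2u=\binom s2\frac{qz}{x}\ge\frac{(s-1)(s+10)}2\,qz\ge6qz ,
$$
so $\Lambda\ge(2+6z)q$. Therefore
$$
q+\frac G{10}\le\frac\Lambda{10}+\frac{4q}5\le\Bigl(\frac1{10}+\frac4{5(2+6z)}\Bigr)\Lambda\le\Bigl(\frac12-\frac{3z}{10}\Bigr)\Lambda ,
$$
where the last step is convexity on $0\le z\le1$.

For the second inequality in \eqref{eq:two}, put $\rho=\alpha_r/x\ge1$. The constant vector $x$ satisfies the hypotheses of the theorem for every $t'\le t$. By induction and Lemmas \ref{lem:reduce}(a) and \ref{lem:walk}, an $r$-wise $\tau$-intersecting family on fewer than $n$ points has $\mu_x$-measure at most $x^\tau\rho^{2s}$ whenever $\tau\le t+2s$.

Fix $k\ge r$ and $1\le k'<k$. Let $\ell=N+1-k'$ and $\cG=\cA^\ell_{\{N+1-k,\,\ell\}}$. By Lemma \ref{lem:section}(b), $\cG$ is $r$-wise $(r+k')$-intersecting, and $r+k'\le t+2s$. Exactly $k'-1$ points of its ground set lie in $[N]$. By Lemma \ref{lem:mono}(a), the sets $D$ whose two smallest points are $N+1-k$ and $\ell$ contribute
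$$
\frac{u\,\mu_\bp(\cG)}{p^{k'-1}}\le\frac{u\,\mu_x(\cG)}{x^{k'-1}}\le ux^{r+1}\rho^{2s}
$$
to $V_k$. Summing over $k'$ and $k$ gives
$$
\sum_{k\ge r}V_k\le\frac{tx}2\,z\,\rho^{2s}(N+s-1)vx^r\le\frac{z\Lambda}2\,\rho^{2s}(1+\epsilon),\qquad\text{where }\epsilon=svx^r .
$$
The last step uses $Nvx^r\le1$, which follows from $Nxv\le vL\le x^{-s}-1$.

The quantity $\epsilon=sv(1+v)^{-s-1}$ decreases in $v$ for $v\ge1/s$. The first four terms of the binomial expansion show that $(1+10/s)^{s+1}>200$, so $\epsilon\le\frac1{20}$. By \eqref{eq:alpha}, $\rho=1+v\alpha_r^r\le1+\frac1{10s}$, and hence $\rho^r\le e^{0.15}<1.2$. It follows that $\rho-1=vx^r\rho^r\le1.2\,\epsilon/s$, and
$$
\rho^{2s}(1+\epsilon)\le e^{3.4\epsilon}\le e^{0.17}<1.2 .
$$
This proves \eqref{eq:two}, and with it the theorem.
\end{proof}

\section{Concluding remarks}\label{se7}

\noindent\textit{The threshold in Corollary \ref{C1} is sharp.} Fix $p_{N+1}>\theta$ and let $p_1=\cdots=p_N$ tend to $1$. The right side of \eqref{eq:cond} tends to $s<Np_{N+1}$, so $\cF_1$ is heavier than every $t$-star by Lemma \ref{lem:compare}.

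\medskip
\noindent\textit{The index in Theorem \ref{M1} is sharp.} Let $n=N+2$. Take all sets with at most one hole, and all sets with exactly two holes, both in $\{N,N+1,N+2\}$. Any $r$ of these together miss at most $r+1$ points, so the family is $r$-wise $t$-intersecting. Let $u_h=\varepsilon^2/t$ for $h<N$, let $u_N=u_{N+1}=\varepsilon$, and let $p_n=x$. After division by $\pi$, this family has measure $1+2\varepsilon+x\frac{N-1+t}t\varepsilon^2$, while $\cF_0$ and $\cF_1$ have measure $1+2\varepsilon+\frac{N-1}t\varepsilon^2+O(\varepsilon^3)$. So it beats both if $x>\frac{N-1}{N-1+t}$ and $\varepsilon$ is small. For $t=1$, this shows that the threshold in Theorem \ref{M1} is sharp as well.

\medskip
\noindent\textit{Theorem \ref{M2} does not extend to all $t$.} Let $r=4$, $t=2$, $p_1=\cdots=p_9=1/(1+\varepsilon)$ and $p_{10}=\theta=\frac35$. Then $\mu_\bp(\cF_2)/p_1^9=1+9\varepsilon+21.6\,\varepsilon^2$. In a $4$-wise $2$-intersecting family on nine points, the hole sets of size two form a graph without four disjoint edges. Such a graph has at most $21$ edges by the Erd\H os--Gallai theorem \cite{E59}. So the normalized measure is at most $1+9\varepsilon+21\varepsilon^2+O(\varepsilon^3)$, and the tenth coordinate cannot be discarded. We do not know whether Theorem \ref{M2} holds for $t=1$ and $r\ge3$; Theorem \ref{M1} confirms this for $k\le r+1$.

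\medskip
\noindent\textit{Theorem \ref{M3} needs an upper bound on $p_{r+t}$.} For $t=1$ and constant $p$ slightly above $\frac{r-1}r$, condition \eqref{eq:cond} holds, but the $r$-wise intersecting family $\{A:|A|>\frac{r-1}rn\}$ has measure tending to $1$. Thus $\frac{r-1}{r+9}$ is within $\frac9r$ of the best possible bound. We have not determined the exact threshold in the remaining window.

\end{document}
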